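# Flipping and Popping Polygons Optimally Is Hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *flip* reflects a pocket of a simple polygon across its lid, and a *pop* reflects one vertex across the line through its two neighbors. We determine how hard it is to optimize the number of such reflections that make a polygon convex. Computing the length of the shortest flip sequence is NP-hard. The length of the longest flip sequence is NP-hard to approximate within a factor of $2^{N^{1-\varepsilon}}$, where $N$ is the bit length of the input and $\varepsilon>0$ is any constant. The same inapproximability holds for the shortest convexifying sequence of pops. Unless P = NP, no polynomial-time algorithm finds a convexifying pop sequence at all, even for a simple $n$-gon that is promised to have one of length at most $2n^2$. This answers a question of Dumitrescu and Hilscher.

## 1 Introduction

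One of the simplest ways to change the shape of a polygon without changing its edge lengths is to reflect part of it across a line through two vertices. Such moves are used to sample ring polymers and polygonal knots [13]. They have also been studied since the 1930s as a means of making a polygon convex. There is usually a choice of moves at each step, and different choices can lead to very different amounts of work.

We consider the two best-known moves of this kind. A *pocket* of a simple polygon is a subchain that meets the boundary of the convex hull exactly at its two endpoints. The segment between those endpoints is its *lid*. A *flip* reflects a pocket across the line through its lid. A *flip sequence* applies flips until no pocket remains.

A *pop* reflects a single vertex across the line through its two neighbors, which must be distinct points. Any such vertex may be popped, and the polygon may cross itself along the way.

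### 1.1 Previous and Related Results

Flips originate in a problem of Erdős [8] and its solution by de Sz. Nagy [14]. Every flip sequence is finite. Demaine, Gassend, O'Rourke, and Toussaint [5] give a complete proof, review the many earlier attempts, and discuss open problems.

The number of flips is not bounded in terms of the number of edges, since Joss and Shannon found quadrilaterals that need arbitrarily many [11]. To our knowledge, neither an efficient algorithm nor a hardness result was known for shortest or longest flip sequences.

The closest earlier result concerns *flipturns*, which rotate a pocket by 180 degrees instead of reflecting it. Aichholzer et al. [1] proved that finding the longest flipturn sequence is NP-hard. They reduce from Subset Sum, encoding a subset by the small pockets that are handled early, and we use the same encoding for flips. Their construction does not carry over, however, because it depends on flipturns preserving edge directions. Flipturn sequences also have length $O(n^2)$ [1], so they admit no exponential gaps.

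Pops are less well behaved. Ballinger and Thurston are reported to have shown that almost every simple polygon can be convexified by pops [6, p. 81]. Dumitrescu and Hilscher [7] constructed polygons that cannot be. They closed with two questions:

1. What is the complexity of deciding whether a polygon can be convexified by pops?
2. If it can, how hard is it to find a shortest sequence, and are there good approximation algorithms?

Aloupis et al. [2] study pops together with *popturns*, which exchange two consecutive edges. Under the name of folding, pops have been studied as a dynamical system on quadrilaterals [3] and pentagons [4].

### 1.2 New Results

Our input polygons are simple and have rational coordinates. We write $n$ for the number of edges and $N$ for the total bit length. Table 1.1 lists our results, in which $\varepsilon>0$ is an arbitrary constant.

| Quantity | Complexity | Theorem |
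|---|---|---|
| Fewest flips | NP-hard | 4.1 |
| Most flips | NP-hard to approximate within $2^{N^{1-\varepsilon}}$ | 4.2 |
| Fewest pops | NP-hard to approximate within $2^{N^{1-\varepsilon}}$ | 5.4 |

*Table 1.1. Optimizing the length of a convexifying sequence.*

Section 2 shows that flips on a nearly flat chain simulate a simple game on a list of numbers. In Section 3 we build a list on which this game computes an arbitrary subset sum. Section 4 attaches two different tests to that list, one for each of our theorems about flips.

Section 5 uses a separate construction to answer the second question of Dumitrescu and Hilscher. We do not address their first question.

All our reductions start from the NP-complete problem Subset Sum [10, 12]. Given positive integers $a_1,\dots,a_k$ and $T$, it asks whether some subset of the $a_i$ sums to $T$. Throughout, $A=\sum_i a_i$, and $S$ is the bit length of the instance. We assume that $T\le A$ and that $S$ is sufficiently large.

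## 2 Flat Polygons Do Arithmetic

A flip replaces the direction $\theta$ of each pocket edge by $2\varphi-\theta$, where $\varphi$ is the direction of the lid. If all the edges are nearly horizontal, then $\varphi$ is nearly the average of their directions, weighted by length. The edges therefore behave like elastically colliding particles on a line, with lengths as masses and directions as velocities (compare Galperin [9]). We use lengths of widely different sizes, so that only the longest edges of a pocket affect its lid.

A *list* is a sequence of items, each with a nonnegative integer *level* and a real *value*. For a nonempty interval $I$ of the list, let $v(I)$ be the average value of the items of $I$ that have the smallest level in $I$. A partition of the list into intervals, called *blocks*, is *clear* if it has two properties.

1. If block $J$ immediately follows block $I$, then $v(J)\ge v(I)+1$.
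2. If a block is split into a nonempty prefix $I$ and a nonempty suffix $J$, then $v(I)\ge v(J)+1$.

A block is *nontrivial* if it has at least two items. A *move* chooses a nontrivial block $I$ of a clear partition and replaces each value $v$ in it by $2v(I)-v$. When we display a list, we enclose its nontrivial blocks in brackets.

Given a list and a small rational $\rho>0$, we build a polygon as follows. An item of level $\ell$ and value $v$ becomes the edge vector $\rho^{\ell}(1,\rho v)$. Laid end to end from the origin, these edges form an $x$-monotone chain of some width $X$. We join both ends of the chain to the point $(X/2,\,2X)$.

As long as every chain edge points rightward with slope between $-1/2$ and $1/2$, this polygon is simple. Its convex hull is then bounded by the two closing edges and the lower hull of the chain.

The *heading* of a vector is its angle with the positive $x$-axis, divided by $\rho$. The *chord* of a subchain is the sum of its edge vectors.

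**Lemma 2.1.** *There is an absolute constant $c_0>0$ with the following property. Let the list have $n$ items, and let $B\ge1$, $0<\delta\le1$, and $\rho\le c_0\delta/(nB^3)$. Suppose that the initial values, and the edge headings after some flips, are all at most $B$ in absolute value. Then the heading of the chord of any subchain is within $\delta$ of the average heading of its edges of smallest level. Each initial heading is also within $\delta$ of the corresponding value.*

**Proof.** Flips preserve edge lengths, so an edge of level $\ell$ has width $\rho^\ell(1+O(\rho^2B^2))$. The slope of a chord is the average of its edge slopes, weighted by width. The normalized weights differ from the uniform weights on the edges of smallest level by $O(n\rho+\rho^2B^2)$ in total.

Each slope is $O(\rho B)$ and differs from the corresponding angle by $O(\rho^3B^3)$. After division by $\rho$, both errors in the statement are $O(n\rho B+\rho^2B^3)$. ∎

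**Lemma 2.2.** *Let $\Lambda_0,\dots,\Lambda_t$ be lists with clear partitions, each obtained from the previous one by a move, and with all values at most $B-1$ in absolute value. Let $\delta\le3^{-t}/40$, and build the polygon of $\Lambda_0$ with $\rho$ as in Lemma 2.1. Then the corresponding $t$ flips are legal. After these flips, every edge heading is within $1/20$ of its value in $\Lambda_t$, and the pockets are exactly the nontrivial blocks of $\Lambda_t$.*

**Proof.** Let $e_i$ be the largest difference between a heading and its value after $i$ flips. We show by induction that
$$e_i+\delta\le 2\cdot3^i\delta\le 1/20.$$
This holds for $i=0$.

If it holds for $i$, then by Lemma 2.1 the chord of every interval $I$ has heading within $1/20$ of $v(I)$. By property 1, the chords of the blocks form a strictly convex chain. By property 2, every interior vertex of a block lies strictly above that block's chord. Hence these chords form the lower hull, and the pockets are the nontrivial blocks.

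Flipping one of these pockets gives $e_{i+1}\le 2(e_i+\delta)+e_i$, which means that $e_{i+1}+\delta\le3(e_i+\delta)$. ∎

No vertex lies in the interior of a hull edge during these flips, so conventions for degenerate pockets play no role.

## 3 Order Adds Up

Fix a Subset Sum instance and a power of two $K\ge16$. Put
$$m=k+2,\qquad G=2^mK,\qquad D=100\,GA,\qquad D_j=2^{m+1-j}D .$$
Our list consists of *stages* $0,1,\dots,m$, followed by a *tail*. Every item of stage $j$ has level $j$.

- Stage $0$ is a single item of value $-D_0$.
- For $j=1$ and $j=m$, stage $j$ is a single item of value $-3D_j$. We call the item of stage $m$ by the name $g$.
- For $2\le j\le k+1$, stage $j$ is a *triple* with values
$$-3D_j+2w_j,\quad -3D_j-6w_j,\quad -3D_j+4w_j,\qquad\text{where } w_j=2^jKa_{j-1}.$$
- The tail consists of three items $h,p,z$, with levels $m+1,\ m+2,\ 0$ and values $-3D,\ P,\ Z$.

We choose $P$ and $Z$ later, subject to $-5D/2\le P\le Z-1$ and $Z\le0$.

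**Lemma 3.1.** *Every maximal sequence of moves contains $m$ distinguished moves, called pushes, with the following properties.*

**(a)** *Every list that occurs before the last push has a clear partition, and the tail is unchanged by all moves up to and including that push.*

**(b)** *After the last push, $g$ has value $-2D+d$, where $d/G$ is a subset sum of $a_1,\dots,a_k$. Every subset sum can occur.*

**(c)** *Suppose that from then on the four items $g,h,p,z$ always have a clear partition whose first block has value $-2D+d$. Then the whole list always has a clear partition. Apart from the pushes and the moves among these four items, there are exactly $k$ moves.*

**Proof.** Each stage is first *waiting*, then *active*, and then *spent*. Initially stage $0$ is active and all later stages are waiting.

While stage $j-1$ is active, a suffix of it, called its *mirror*, forms a block with the whole of stage $j$. The move on this block is the $j$th push. It makes stage $j-1$ spent and stage $j$ active. The mirror of a single-item stage is that item.

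We describe a triple by a *center* and three offsets from the center, measured in units of $w_j$. A waiting triple has center $-3D_j$ and starts with offsets $[2,-6],\,4$. Its nontrivial block can be moved on its own until stage $j-1$ becomes active. Let $x_j=0$ if that move is made, and $x_j=1$ otherwise. The two histories are shown below, where $\ast$ stands for all of stage $j+1$.

| | $x_j=0$ | $x_j=1$ |
|---|---|---|
| offsets just before push $j$ | $-6,\ 2,\ 4$ | $2,\ -6,\ 4$ |
| active | $[6,\ -2,\ -4,\ \ast]$ | $-2,\ [6,\ -4,\ \ast]$ |
| spent | $-6,\ 2,\ 4$ | $[-2,\ -4],\ 6$, and later $-4,\ -2,\ 6$ |

In both histories the triple has exactly one move of its own, and its mirror has average offset $x_j$. For single-item stages, put $x_jw_j=0$.

Write the value of the mirror of stage $j$ as $-D_j+d_j$, so that $d_0=0$. Push $j$ moves the center of stage $j$ to
$$2(-D_{j-1}+d_{j-1})+3D_j=-D_j+2d_{j-1}.$$
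Hence $d_j=2d_{j-1}+x_jw_j$, and
$$d=d_m=\sum_{j=2}^{k+1}2^{m-j}x_jw_j=G\sum_{i=1}^k x_{i+1}a_i .$$
The bits $x_j$ can all be chosen freely before the first push. This gives (b).

It remains to check that the partitions we have described are clear. We have $0\le d_j\le GA$ and $w_j\le GA/2$. So every value in stage $j$ is within $4GA=D/25$ of $-3D_j$ while the stage is waiting, and within $D/25$ of $-D_j$ afterward.

While stage $j-1$ is active, the block values therefore lie near the increasing sequence
$$-D_0<\dots<-D_{j-1}<-3D_{j+1}<\dots<-3D_{m+1}=-3D<P<Z.$$
Every gap in this sequence except the last is at least $D/2$. The last gap is between exact values and is at least $1$. Within a triple, property 1 can be read from the offsets above.

For property 2, consider the block of push $j$. A split inside the mirror compares the average offsets $6>-3$, or $2>-4$, or $6>-4$. Any other split compares a value near $-D_{j-1}=-2D_j$ with a value near $-3D_j$. The only other nontrivial blocks are $[2,-6]$ and $[-2,-4]$. This proves (a).

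After the last push, all values to the left of $g$ are at most $-4D+D/25$. Under the hypothesis of (c), they never share a block with the last four items. Each triple then contributes its one move, and there are no others. ∎

In both applications below, all values are at most $B-1$ in absolute value, where $B=4D_0$. We take
$$\delta=\frac{3^{-(2k+7)}}{40K},$$
and we let $\rho$ be the largest power of two allowed by Lemma 2.1. Lemma 2.2 then covers the first $2k+7$ flips of every flip sequence.

The polygon has $3k+8$ edges. It can be constructed in time polynomial in $S$ and $\log K$, and its bit length is
$$N=O\big(k^2(S+\log K)\big).\tag{1}$$

## 4 Two Endgames

Let $t=GT$ and $e=t-d$. Then $e$ is a multiple of $G$ with $|e|\le D/100$. We can achieve $e=0$ if and only if the Subset Sum instance has a solution.

We now follow the items $g,h,p,z$ after the last push. Adding a constant to all values does not affect the game, so we subtract the value $-2D+d$ of $g$. The four values become
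$$0,\quad -H,\quad P+2D-d,\quad Y,\qquad\text{where } H=D+d \text{ and } Y=Z+2D-d.$$

### 4.1 The Shortest Sequence

**Theorem 4.1.** *Computing the minimum number of flips that convexify a simple polygon is NP-hard, even for $x$-monotone polygons.*

**Proof.** Take
$$K=16,\qquad P=-2D+t+2,\qquad Z=(-3D+3t+1)/2.$$
The endgame starts from $0,\,-H,\,e+2,\,Y$, where $2Y=H+3e+1$. Thus $Y$ is close to $D/2$, and it is much larger than $5|e|$. There are three cases, and every displayed partition is clear.

*Case 1: $e=0$.* The endgame takes three moves:
$$[0,-H],\,2,\,Y\ \to\ 0,\,[H,2,Y]\ \to\ 0,\,1,\,[2Y-2,Y]\ \to\ 0,\,1,\,2,\,Y .$$

*Case 2: $e>0$.* It takes four moves:
$$\begin{aligned}
{}[0,-H],\,e+2,\,Y&\ \to\ 0,\,[H,e+2,Y]\ \to\ 0,\,3e+1,\,[2Y-e-2,Y]\\
&\ \to\ 0,\,[3e+1,e+2],\,Y\ \to\ 0,\,3e+1,\,5e,\,Y .
\end{aligned}$$

*Case 3: $e=-f<0$.* The first two moves are
$$[0,-H,2-f],\,Y\ \to\ 0,\,[H,f-2,Y]\ \to\ [0,1-3f],\,[2Y-f+2,Y].$$
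The third move gives either $0,\,3f-1,\,[2Y-f+2,Y]$ or $[0,1-3f],\,f-2,\,Y$. Either way, the fourth gives $0,\,[3f-1,f-2],\,Y$. The fifth and last gives $0,\,3f-1,\,5f,\,Y$.

In every case the first block always has value $0$, so Lemma 3.1(c) applies. There are $m+k=2k+2$ moves outside the endgame. By Lemma 2.2, every flip sequence therefore has length $2k+5$, $2k+6$, or $2k+7$. Length $2k+5$ occurs if and only if the instance has a solution. ∎

### 4.2 The Longest Sequence

A very short edge between two nearly parallel edges is reflected back and forth many times before it comes to rest. We arrange for this to happen exactly when the chosen subset sums to $T$.

**Theorem 4.2.** *For every $\varepsilon>0$, it is NP-hard to approximate the length of the longest flip sequence of a simple polygon within a factor of $2^{N^{1-\varepsilon}}$, even for $x$-monotone polygons.*

**Proof.** Take $K=2^{S^c}$, where the integer constant $c$ is chosen below. Let
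$$Z=-D+2t+1,\qquad P=Z-K.$$
Then $Y=H+2e+1$. The endgame starts from $[0,-H],\,Y-K,\,Y$, and its first move produces the values
$$0,\quad Y-2e-1,\quad Y-K,\quad Y .$$

If $e>0$, then $e\ge G>K$, so these values are increasing and the endgame is over. If $e=-f<0$, it ends after two more moves:
$$0,\,[Y+2f-1,Y-K,Y]\ \to\ 0,\,Y-2f+1,\,[Y+K,Y]\ \to\ 0,\,Y-2f+1,\,Y-K,\,Y .$$
Thus, if the instance has no solution, every flip sequence has length at most $2k+5$.

Suppose instead that it has a solution. Choose $e=0$, and perform all the pushes, all the moves within triples, and the first endgame move. Measure headings relative to $Z-1/2$. By Lemma 2.2, the edges $h,p,z$ now have headings within $1/20$ of $-1/2$, $1/2-K$, and $1/2$. The earlier edges form a convex chain with much smaller headings.

We claim that for each integer $i\le K/4$, we can perform $i$ more flips so that two conditions hold:

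- the headings of $h$ and $z$ are within $1/20+2i\delta<1/10$ of $-1/2$ and $1/2$, respectively;
- the heading $\gamma$ of $p$ satisfies $K-1-2i\le|\gamma|\le K$.

Assume this for some $i<K/4$, so that $|\gamma|\ge7$. Both $h$ and $z$ have smaller level than $p$, so we can estimate lids using Lemma 2.1. If $\gamma<0$, then $h,p$ is a pocket whose lid has heading within $\delta$ of that of $h$. If $\gamma>0$, then $p,z$ is a pocket whose lid has heading within $\delta$ of that of $z$.

In either case the lid heading $\varphi$ has the same sign as $\gamma$, and $|\varphi|<1$. The flip changes the heading of $h$ or $z$ by at most $2\delta$, and it decreases $|\gamma|$ by $2|\varphi|<2$. This proves the claim, so some flip sequence has length at least $K/4$.

By (1), $N=O(S^{c+2})$. Choose $c$ so that $(c+2)(1-\varepsilon)<c$. Then the ratio $K/(4(2k+5))$ between the two cases exceeds the square of $2^{N^{1-\varepsilon}}$. ∎

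Theorem 4.1 establishes a gap of only one flip. Can the shortest flip sequence be approximated within a constant factor? Both reductions also use exponentially large numbers, and we do not know whether either problem is strongly NP-hard.

## 5 Popping the Needle

Pops are reversible and can be applied almost anywhere, so we cannot steer them as we steered flips. Instead, we build a polygon in which the edges stay close to a few fixed directions for exponentially many steps, unless the pops first solve a Subset Sum instance.

We use three elementary facts. First, popping the vertex between edge vectors $u$ and $u'$ reflects both vectors across the direction of $u+u'$. Second, if $|u'|\le|u|/2$, that direction is within an angle $O(|u'|/|u|)$ of $u$. Third, if $|u|=|u'|$ and $u\ne-u'$, the pop exchanges the two vectors, so it is a popturn [2].

### 5.1 The Construction

We first pass to a signed version of Subset Sum. Let $Q=2A+4$ and $r=2k$. Let $b_1,\dots,b_r$ be the distinct numbers $a_i+Q^i$ and $Q^i$ for $1\le i\le k$, and let $U=T+\sum_{i=1}^kQ^i$.

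**Lemma 5.1.** *The Subset Sum instance has a solution if and only if $\sum_jy_jb_j=U$ for some $y\in\{-1,0,1\}^r$.*

**Proof.** Let $y_i'$ and $y_i''$ be the coefficients of $a_i+Q^i$ and $Q^i$. The equation reads
$$\Big(\sum_i y_i'a_i-T\Big)+\sum_i(y_i'+y_i''-1)\,Q^i=0 .$$
Each expression in parentheses is an integer of absolute value less than $Q$. So the equation holds exactly when they all vanish. The condition $y_i'+y_i''=1$ can be met exactly when $y_i'\in\{0,1\}$. ∎

Let $\mu=2^{-S^c}$ for an integer constant $c\ge3$. In error terms in this section, $O(\cdot)$ hides factors polynomial in $\sum_jb_j$. These factors are $2^{O(S^2)}$, and so they are smaller than $\mu^{-1/2}$.

For each $j$, put $\tau_j=\mu^5b_j/2$ and
$$(\xi_j,\eta_j)=\left(\frac{1-\tau_j^2}{1+\tau_j^2},\ \frac{2\tau_j}{1+\tau_j^2}\right).$$
This is a rational unit vector with $\eta_j=\mu^5b_j+O(\mu^{15})$.

The polygon starts at its *apex* $(-\mu^{-15},\,-2r-2)$ and has the following edges, in order:

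1. a *long edge* $E$ from the apex to the origin;
2. the *key* $M=(0,\,2\mu^5U)$;
3. the *spacer* $s=\mu^{13}(3,4)$;
4. for $j=1,\dots,r$, the two *unit edges* $(\xi_j,\eta_j)$ and $(-\xi_j,\eta_j)$, each labeled $b_j$;
5. a *long edge* $F$ back to the apex.

The two long edges form a thin needle. We call all other edges *short*, and we call their sum $\beta=-(E+F)$ the *base*. The short edges have total length less than $2r+1$. Their $x$-components sum to $3\mu^{13}$, so
$$|F|-|E|=O(\mu^{13}).\tag{2}$$

The polygon is simple. The short edges form a strictly ascending chain in the first quadrant, and $E$ lies in the third quadrant. The unit edges lie in the half-plane $x\ge3\mu^{13}$, which $F$ meets only at its first endpoint. Finally, $F$ passes above the key and the spacer.

There are $n=2r+4$ edges, and the bit length is $N=O(S^{c+2})$.

Give the key and each unit edge a *sign*, initially $+$. A pop between two unit edges exchanges their labels and signs. A pop between a long edge and a short edge reverses the sign of the short edge. Other pops leave labels and signs unchanged.

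The *balance* is the signed number $\pm U$ of the key, plus half the sum of the signed labels of the unit edges. It always has the form $\pm U+\sum_jy_jb_j$ with $y_j\in\{-1,0,1\}$. By Lemma 5.1, it can be zero only if the instance has a solution. The balance can be computed from the sequence of popped vertices alone.

### 5.2 Slow and Fast Sequences

**Lemma 5.2.** *A sequence of at most $1/\mu$ pops during which the balance is never zero does not convexify the polygon.*

**Proof.** The *nominal direction* of the key or a unit edge is its initial direction if its sign is $+$. If its sign is $-$, it is the mirror image of that direction in the $x$-axis. We follow unit edges through exchanges.

Consider any initial part of the sequence in which $|\beta|\ge\mu^5$ just before every pop. We first show that each such pop turns the lines of the long edges by $O(\mu^8)$. A pop between a long edge and a short edge turns the long edge by $O(\mu^{15})$. For a pop at the apex, the identity $|F|^2=|E+\beta|^2$ and equation (2) give
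$$\frac{|E\cdot\beta|}{|E|\,|\beta|}\le\frac{\big||F|^2-|E|^2\big|+|\beta|^2}{2\,|E|\,|\beta|}=O(\mu^8).$$
So $E$ is perpendicular to the base up to an angle $O(\mu^8)$, and the pop reverses it up to an angle $O(\mu^8)$. The same holds for $F$. Hence the lines of both long edges stay within $O(\mu^7)$ of horizontal.

Next consider the key and the unit edges. Exchanges are exact. A pop shared with the spacer turns such an edge by $O(|s|/|M|)=O(\mu^8)$. A pop shared with a long edge reflects it across a line within $O(\mu^7)$ of horizontal.

Each pop therefore adds $O(\mu^7)$ to an edge's deviation from its nominal direction, and all deviations remain $O(\mu^6)$. It follows that the $y$-component of $\beta$ is
$$2\mu^5\cdot(\text{balance})+O(\mu^6).$$
The balance is a nonzero integer, so $|\beta|\ge\mu^5$ before the next pop as well. By induction, all these estimates hold for the whole sequence.

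At the end, the long edges are nearly horizontal and nearly opposite, and the key is nearly vertical. Some unit edges point nearly left and others point nearly right. Choose a unit edge $u$ that points nearly the same way as $E$.

The edges $E,M,u,F$ occur in this cyclic order. The angles between consecutive ones are nearly $90^\circ$, $90^\circ$, $180^\circ$, and $180^\circ$. So the total absolute turning of the polygon exceeds $360^\circ$, and it is not convex. ∎

**Lemma 5.3.** *If the instance has a solution, then the polygon can be convexified by at most $2n^2$ pops.*

**Proof.** To *mirror* a unit edge, we move it next to $F$ by exchanges and then pop the vertex it shares with $F$. This takes at most $2r$ pops. We proceed in four steps.

*Step 1.* Using Lemma 5.1, mirror a set of unit edges, once each, so that the balance becomes zero. Each line of reflection is within $O(\mu^{15})$ of horizontal. Afterward $\beta=s+O(\mu^{15})$, so the base has direction $\alpha+O(\mu^2)$, where $\alpha=\arctan(4/3)\approx53.1^\circ$.

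*Step 2.* Pop the apex. Up to errors $O(\mu^2)$, the edge $E$ now has direction $2\alpha\approx106.3^\circ$, and $F$ has direction $2\alpha-180^\circ\approx-73.7^\circ$.

*Step 3.* Mirror each of the $r$ leftward unit edges. They acquire directions near $4\alpha-180^\circ\approx32.5^\circ$.

*Step 4.* Sort the unit edges by decreasing direction, using exchanges.

An exchange is illegal only if the two edges are exactly opposite. Since the $b_j$ are distinct, this could happen only for two edges with the same label, exactly one of which was mirrored in Step 1. It would also require the line of that reflection to be exactly horizontal. But that line joins the apex to a point within distance $2r+1$ of the origin, so it is not horizontal. Hence all the pops are legal.

In order, the edges now have directions close to
$$106.3^\circ,\quad 90^\circ,\quad 53.1^\circ,\quad 32.5^\circ,\dots,32.5^\circ,\quad 0^\circ,\dots,0^\circ,\quad -73.7^\circ,$$
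and these directions decrease. Every short edge points to the right of $E$, so $\det(F,E)=\det(E,\beta)<0$. Thus the turn at the apex is also clockwise. The turns add up to one full revolution, so the polygon is convex.

We used at most $4r^2+1+2r^2+2r^2\le2n^2$ pops. ∎

In the next theorem, a polygon that cannot be convexified is regarded as needing infinitely many pops. Part (b) does not depend on this convention.

**Theorem 5.4.**

**(a)** *For every $\varepsilon>0$, it is NP-hard to approximate the minimum number of pops that convexify a simple polygon within a factor of $2^{N^{1-\varepsilon}}$.*

**(b)** *Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm outputs a convexifying pop sequence for every simple $n$-gon that has one of length at most $2n^2$.*

**Proof.** **(a)** By Lemma 5.3, the minimum is at most $2n^2$ if the instance has a solution. By Lemmas 5.1 and 5.2, it exceeds $2^{S^c}$ otherwise. Since $N=O(S^{c+2})$, it suffices to choose $c\ge3$ with $(c+2)(1-\varepsilon)<c$.

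**(b)** Suppose such an algorithm exists. Run it on our polygon for its polynomial time bound. Accept if it outputs a sequence of vertices along which the balance is zero at some moment, and reject otherwise.

If the instance has no solution, the balance cannot be zero, so we reject. If it has a solution, then by Lemma 5.3 the algorithm outputs a convexifying sequence. This sequence has polynomial length, which is less than $1/\mu$. By Lemma 5.2 the balance is zero at some moment, so we accept. This decides Subset Sum in polynomial time. ∎

Our polygons start out simple, but we have allowed the intermediate polygons to cross themselves, as Dumitrescu and Hilscher do. How hard is it to convexify a polygon by pops if it must remain simple throughout?
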